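# Oriented quantum algebras give link invariants: a proof by turning one line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kauffman and Radford proved that an oriented quantum algebra defines a functor on tangles and, in a representation, a regular isotopy invariant of links. We give a short, self-contained proof. The weight of a crossing is a step function of the difference of its two tangent angles, lifted to the real line. Planar isotopy invariance then follows from continuity, and every second Reidemeister move is an instance of one identity. Every third move follows from the Yang–Baxter equation and the equivalence $XP=QX\iff PX^{-1}=X^{-1}Q$.

## 1. The theorem

Let $k$ be a commutative ring. An *oriented quantum algebra* $(A,\rho,D,U)$ consists of a $k$-algebra $A$, an invertible element $\rho\in A\otimes A$, and commuting automorphisms $D,U$ of $A$, such that

- **(A1)** $\rho_{12}\rho_{13}\rho_{23}=\rho_{23}\rho_{13}\rho_{12}$;
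- **(A2)** $(U\otimes U)\rho=(D\otimes D)\rho=\rho$;
- **(A3)** $(1\otimes U)\rho$ and $(D\otimes 1)\rho^{-1}$ are mutually inverse in $A\otimes A^{op}$.

Axiom (A2) then holds for $\rho^{-1}$ too. We write $t=UD$.

Tangle and link diagrams are smooth and oriented. *Regular isotopy* is generated by planar isotopy and the Reidemeister moves II and III, with all orientations and all admissible crossing types.

**Theorem 1** (Kauffman–Radford [KR, §3 and §4.1]). *Let $(A,\rho,D,U)$ be an oriented quantum algebra.*

*(a) Decorating crossings with beads gives a well-defined functor $F:\mathrm{Tang}\to\mathrm{Cat}(A)$.*

*(b) Let $f:A\to M_n(k)$ be a representation, and let $M,N$ be invertible matrices with*
$$f(Ua)=Mf(a)M^{-1},\qquad f(Da)=Nf(a)N^{-1}\qquad(a\in A).$$
*Then the associated matrix state sum $Z$ is a regular isotopy invariant of oriented links.*

The definitions of $F$ and $Z$ are recalled in Section 3. The theorem displayed in [KR, §4.1] is the balanced case $U=D$, $M=N$ of (b). The general case is stated there in a remark.

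### Earlier proofs

The proof in [KR] fixes a height function. There are then eight kinds of crossing and four kinds of extremum, and planar isotopy is replaced by cancellation and switchback moves. Representative cases are checked, and the full enumeration is left to the reader. Kashaev [Ka] gives a detailed proof of this kind for the closely related long-knot invariants of rigid R-matrices. He checks the switchback moves and ten moves of type II, and he reduces 48 moves of type III to one.

The most economical current approach uses rotational diagrams, in which all crossings point upward [BV, BH]. This simplifies the formula for the invariant, but it needs a Reidemeister theorem for such diagrams. Becerra and van Helden [BH] prove one. Their setting has four extra moves for planar isotopy, six moves of type II and eighteen of type III, which they reduce to small generating sets.

Jones [J] had already avoided height functions, using angle-dependent weights, for complex vertex models with a diagonal rotation factor. Without a height function there are still eight oriented moves of type III. The usual way to handle them, going back to Turaev [T], is to derive one from another using moves of type II. Polyak [P] carries this out in seven picture calculations.

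### What is new

The theorem is Kauffman and Radford's, and the contribution here is the proof. It makes two simplifications.

1. One step function of a lifted angle replaces all the crossing types and rotation corrections. It works over any ring, whether or not $t$ is inner. Planar isotopy then requires no moves to be checked.
2. One wall-crossing argument proves all type III moves together. No list of oriented moves and no theorem on generating sets is used.

Section 2 contains the whole invariance argument. Section 3 identifies the result with Kauffman and Radford's $F$ and $Z$. No result from the references is assumed.

Several ingredients have precedents. Attaching an angle-like parameter to each line comes from Baxter [B] and Jones [J]. Powers of an automorphism governed by rotation numbers appear in [KR] and in Kuperberg's 3-manifold invariants [Ku]. Invertibility in both $A\otimes A$ and $A\otimes A^{op}$ is the familiar rigidity condition [R, Ka]. The wall-crossing step is an algebraic form of Turaev's trick, arranged so that it is performed only once.

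## 2. The invariance argument

### The crossing weight

Define a locally constant function $r:\mathbb R\setminus\mathbb Z\to A\otimes A$ by
$$r(s)=\rho\quad(0<s<1),\qquad r(s)=\rho^{-1}\quad(-1<s<0),$$
$$r(s+2)=(t\otimes1)\,r(s)=(1\otimes t^{-1})\,r(s).\tag{1}$$
The two expressions in (1) agree by (A2). The key property of $r$ is this:

> $(*)$ The values of $r$ on the two sides of an integer $m$ are mutually inverse: in $A\otimes A$ if $m$ is even, and in $A\otimes A^{op}$ if $m$ is odd.

For $m=0$ this is the definition. For $m=1$ the two values are $\rho$ and $(t\otimes1)\rho^{-1}$, which are the images of the inverse pair in (A3) under $U\otimes1$. The other cases follow by applying powers of $t\otimes1$, which is an automorphism of both algebras.

### The invariant

A *marking* of a diagram $K$ consists of two choices. First, choose a base point on each closed component, away from the crossings, and cut there, so that every component becomes an interval. Second, on each interval choose a continuous real function $\theta$ such that the unit tangent vector is $e^{i\pi\theta}$. Thus angles are measured in half-turns.

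At a crossing, let $\alpha$ be the value of $\theta$ on the overpass and $\beta$ its value on the underpass. The branches are transverse, so $\beta-\alpha\notin\mathbb Z$. Write
$$r(\beta-\alpha)=\sum a\otimes b,$$
and put a *bead* $a$ on the overpass and a bead $b$ on the underpass. Multiply the beads on each component in the order of travel, take the tensor product over the $c$ components, and sum. This defines
$$W(K)\in A^{\otimes c}.$$

**Theorem 2.** *The element $W(K)$ is unchanged by planar isotopy, and by moves II and III away from the base points, when the marking is carried along continuously.*

*Proof.* **Planar isotopy.** The order of the beads does not change. Each difference $\beta-\alpha$ varies continuously and avoids $\mathbb Z$, so each weight $r(\beta-\alpha)$ is constant.

We may therefore draw the other moves in any convenient shape. For each move it suffices to compare the tensors read from the two or three arcs involved, with one tensor factor for each arc. Indeed, $W$ is obtained from that tensor by the same linear map before and after the move, even when some of the arcs lie on the same component.

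**Move II.** Draw the two arcs as short pieces of $y=0$ and $y=x^2-\epsilon$, with any orientations and with either arc on top. At the two crossings the parabola has small slopes of opposite sign. So the two values of $\beta-\alpha$ lie just on opposite sides of one integer $m$.

If $m$ is even, the arcs meet the two crossings in the same order, and the weights are multiplied in $A\otimes A$. If $m$ is odd, the arcs meet them in opposite orders, and the weights are multiplied in $A\otimes A^{op}$. By $(*)$, the product is $1\otimes1$.

**Move III.** Draw the arcs as straight lines, numbered $1,2,3$ from top layer to bottom layer, with angles $\theta=(\theta_1,\theta_2,\theta_3)\in\mathbb R^3$. Up to translation and positive scaling, lines with these directions form exactly two triangles. The move exchanges them, and it reverses the order of the two beads on each line.

Call $\theta$ *good* if the two triangles give the same element of $A^{\otimes3}$. The walls $\theta_j-\theta_i\in\mathbb Z$ cut $\mathbb R^3$ into chambers. Within a chamber the weights and the bead orders are constant, so goodness depends only on the chamber.

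*One chamber is good.* Take the lines $y=x$, $x=h$, $y=-x$, with $\theta=(\frac14,\frac12,\frac34)$. All three point upward, and all three weights are $\rho$. The crossings $12$, $13$, $23$ have heights $h,0,-h$. So the triangles with $h<0$ and $h>0$ give the two sides of (A1).

*Goodness passes through walls.* At a point lying on exactly one wall, two lines $i<j$ are parallel, say $\theta_j-\theta_i=m$, and the third line $l$ is transverse to them. Place $i$ and $j$ apart. Now turn $j$ slightly about its crossing with $l$, through the parallel position. The crossing of $i$ and $j$ escapes to infinity at one end and returns from the other. The two crossings on $l$ keep their order and their weights.

Let $P\in A^{\otimes3}$ be the tensor read from the two crossings on $l$. Let $Q$ be the same tensor with the order of the two beads on $l$ reversed. Let $X$ be the weight of the crossing $ij$ on the side of the wall where $i$ meets $j$ before $l$, and let $X'$ be its weight on the other side. Give both a $1$ in the factor $l$.

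Multiply in $A^{\otimes3}$, using the opposite multiplication in the factor $j$ if $m$ is odd. This accounts for the fact that $j$ then runs against $i$. On the two sides of the wall, goodness reads
$$XP=QX\qquad\text{and}\qquad PX'=X'Q.$$
By $(*)$, $X'=X^{-1}$ in this algebra, so the two equations are equivalent.

Any two chambers are joined by a generic segment, which crosses finitely many walls, one at a time. Hence every chamber is good. ∎

## 3. Proof of Theorem 1

### Kauffman and Radford's definitions

A diagram is *Morse* if its tangent is horizontal only at finitely many nondegenerate maxima (*caps*) and minima (*cups*), none of them at a crossing. The morphisms of $\mathrm{Tang}$ are Morse diagrams modulo the moves of regular isotopy, each performed in a disc that contains no whole component. The cancellation and switchback moves of [KR] are particular planar isotopies.

The morphisms of $\mathrm{Cat}(A)$ are linear combinations of *flat* Morse diagrams, which have no over/under information, carrying beads labelled by elements of $A$. The relations are as follows.

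- Labels are multilinear, and a bead labelled $1$ may be erased. Consecutive beads $a,b$ on a monotone arc, taken in the order of travel, merge into $ab$.
- The flat versions of the moves may be performed in discs without beads.
- Beads slide freely along monotone arcs, including through crossings. A bead may also slide from right to left over a cap, or from left to right under a cup. Its label $a$ then becomes $Ua$ if the extremum points right, and $Da$ if it points left.

The diagram $F(K)$ is defined in [KR, Figures 12 and 13]. Flatten each crossing, and place $\rho$ on it if it is positive and $\rho^{-1}$ if it is negative, with the first factor on the overpass. If one branch rises and the other falls, the smaller angle between their directions contains a horizontal direction, so the crossing points right or left. If it points right, apply $U$ to the bead on the rising branch. If it points left, apply $D$ to the bead on the falling branch.

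For the state sum $Z(K)$ of [KR, §4], apply $f$ to the beads of $F(K)$ and assign matrices to the extrema:

| | points right | points left |
|---|---|---|
| cap | $M$ | $N^{-1}$ |
| cup | $M^{-1}$ | $N$ |

Each matrix has its row index on the incoming arc and its column index on the outgoing arc. One multiplies the entries and sums over all indices. Equivalently, one takes the trace of the matrix product around each component, multiplies these traces, and sums over the terms of the crossing tensors.

### Comparing the beads

For $j\in\mathbb Z$ put
$$\phi_s=t^j\quad(2j<s<2j+1),\qquad \phi_s=Dt^j\quad(2j+1<s<2j+2).$$
As $s$ increases, $\phi_s$ gains a factor $U$ at each even integer and a factor $D$ at each odd integer.

This is exactly the sliding rule. The slides described above go in the direction of increasing $\theta$, and an extremum points right or left according as $\theta$ is even or odd there. So if we write the label of a bead at angle $\theta$ as $\phi_\theta(a)$, its *reduced label* $a$ does not change under sliding.

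**Lemma 3.** *At each crossing of a marked Morse diagram $K$, the beads of $F(K)$ are $(\phi_\alpha\otimes\phi_\beta)\,r(\beta-\alpha)$. Thus their reduced labels are the beads that define $W(K)$.*

*Proof.* By (1), adding $2$ to $\beta$ does not change this expression. So assume $|\beta-\alpha|<1$. Then $r(\beta-\alpha)=\rho^{\pm1}$ according to the sign of the crossing. By (A2), any factor common to $\phi_\alpha$ and $\phi_\beta$ may be dropped.

If no integer lies between $\alpha$ and $\beta$, both branches rise or both fall, and no factor remains. If an even integer does, the crossing points right, and $U$ remains on the branch of larger angle, which rises. If an odd integer does, the crossing points left, and $D$ remains on the branch of larger angle, which falls. This is the definition of $F$. ∎

### Proof of (a)

Let $K$ and $K'$ differ by one move in a disc. Mark $K$ with base points outside the disc and away from the extrema, and carry the marking to $K'$.

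In $F(K)$ and $F(K')$, slide all beads to the start of their components and merge them. By Lemma 3, the resulting reduced labels are $W(K)$ and $W(K')$. These are equal by Theorem 2. The starting angles also agree, so the actual labels are equal.

The two decorated diagrams now differ only by a flat move in a disc without beads. Hence $F(K)=F(K')$. Since $F$ is defined crossing by crossing, it respects identities, composition and juxtaposition. ∎

### Proof of (b)

Put $G=MN$, and define
$$H_s=G^j\quad(2j<s<2j+1),\qquad H_s=NG^j\quad(2j+1<s<2j+2).$$
Mark $K$ with base points away from the extrema. A bead with reduced label $a$ at angle $s$ contributes the matrix $H_sf(a)H_s^{-1}$. An extremum where $\theta$ passes from $s$ to $s'$ contributes $H_sH_{s'}^{-1}$. Indeed, this product is $M$ when $\theta$ decreases through an even integer, $N$ when it decreases through an odd integer, and the corresponding inverse when it increases, as in the table.

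Consider a component with rotation number $d$, so that $\theta$ runs from some $s$ to $s+2d$. Let $w$ be the product of its reduced labels. Its matrix product telescopes to
$$H_sf(w)H_{s+2d}^{-1}=H_s\,f(w)G^{-d}\,H_s^{-1}.$$
Write $\tau_d(w)=\operatorname{tr}\big(f(w)G^{-d}\big)$. By Lemma 3,
$$Z(K)=(\tau_{d_1}\otimes\cdots\otimes\tau_{d_c})\,W(K).\tag{2}$$

The right side of (2) makes sense for every marked link diagram, Morse or not. It is independent of the marking, for the following reasons.

- By (1), adding $2$ to $\theta$ on a component applies $t^{-1}$ to each of its beads. We have $\tau_d\circ t^{-1}=\tau_d$.
- Moving a base point forward past a crossing makes the first bead the last and raises its angle by $2d$. By (1), a product $ab$ becomes $b\,t^{-d}(a)$, and
$$\tau_d\big(b\,t^{-d}(a)\big)=\operatorname{tr}\big(f(b)G^{-d}f(a)\big)=\tau_d(ab).$$

Before each move II or III we may therefore put the base points out of its way. Regular isotopy preserves the rotation numbers, and it preserves $W$ by Theorem 2. So it preserves $Z$. ∎

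## 4. Consequences and a check

**One-component 1–1 tangles.** For such a tangle, $W\in A$ does not depend on the marking, because only differences of angles occur. Kauffman and Radford obtain an element $w\in A$ by sliding all beads to the top [KR, §3.1]. By Lemma 3, $w=\phi_s(W)$, where $s$ is the angle at the top. Both $U\otimes U$ and $D\otimes D$ fix every value of $r$, so $w=W$.

Their Proposition and Corollary in §3.1 follow at once. Reversing the orientation adds $1$ to every angle, so it keeps every weight, reverses the order of multiplication, and negates the rotation number. Also, $W$ depends on $U$ and $D$ only through $t$, so $(A,\rho,D,U)$ and $(A,\rho,1,UD)$ give the same invariant.

**A check of conventions.** Label the crossings of the trefoil in [KR, Figure 16] by $x,y,z$, and take $\theta=\frac12$ at the top. After a small planar isotopy, the six passages are:

| passage | $x$ over | $y$ under | $z$ over | $x$ under | $y$ over | $z$ under |
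|---|---|---|---|---|---|---|
| $\theta$ | $-\frac52$ | $-\frac52$ | $-\frac32$ | $-\frac34$ | $-\frac14$ | $\frac14$ |

The differences $\beta-\alpha$ at $x,y,z$ are $\frac74,-\frac94,\frac74$. Writing $x\otimes x'$, $y\otimes y'$, $z\otimes z'$ for three copies of $\rho^{-1}$, formula (1) gives
$$W=\sum t(x)\,t(y')\,t(z)\,x'\,y\,z'.$$
This is the expression obtained there by bead sliding.
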